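# Optimal-access MSR codes for every repair degree: linear field size and the exact sub-packetization

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $s=d-k+1$ and $t=\lceil n/s\rceil$. For all $k<d<n$ we give closed-form optimal-access $(n,k,d)$ MSR codes with sub-packetization $s^t$ over every field of order $q\ge 3st$. If $q\equiv1\pmod s$, then $q>2st$ suffices. The best previous guarantee for general $d$ was $q\ge s^2t+(s-1)2^{s-2}$.

For $k>t$ we also determine the minimum sub-packetization of optimal-access MSR codes, in the standard model where a helper's reads do not depend on the other helpers. It is $s^t$ unless $n\equiv1\pmod s$. In that previously open case it is $\min\{s^t,\binom{n-1}{t-1}\}$, which can be smaller than $s^t$. Finally, for $k\ge t+2$, a code of minimum sub-packetization needs $q>n/4$.

## 1. Introduction

### 1.1 Definitions

Fix $1\le k<d<n$ and put
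$$r=n-k,\qquad s=d-k+1,\qquad t=\lceil n/s\rceil,\qquad [n]=\{1,\dots,n\}.$$
Thus $2\le s\le r$. Let $\Sigma$ be an alphabet of size $q\ge2$. A code $\mathcal C\subseteq(\Sigma^\ell)^n$ is an *MDS array code* with *sub-packetization* $\ell$ if its projection onto any $k$ of the $n$ nodes is a bijection onto $(\Sigma^\ell)^k$.

Such a code is an $(n,k,d)$ *minimum storage regenerating (MSR) code* if every node can be recovered from any $d$ other nodes, called helpers, each sending $\beta=\ell/s$ symbols. This value of $\beta$ is the least possible [4].

The code is *optimal-access* if, to repair node $i$, helper $j$ sends its stored symbols in a set of positions $S_{ij}\subseteq[\ell]$ of size $\beta$. The set $S_{ij}$ may depend on $i$ and $j$, but not on the other helpers. This is the model of the lower bound in [3]. It includes the optimal-access constructions cited below, and it is no restriction when $d=n-1$.

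### 1.2 The best previous results

**Constructions.** Optimal-access codes with $\ell=s^t$ were known over the following fields.

| Repair degree | Field | Reference |
|---|---|---|
| $d=n-1$ | $q\ge st$ | Ye–Barg [5]; see also [6, 7] |
| all $d$ | large, non-explicit | Rawat–Koyluoglu–Vishwanath [8] |
| $s\in\{2,3,4\}$ | characteristic 2; $q\ge6t+2$ for $s=2$, $q\ge18t+2$ otherwise | Vajha–Balaji–Kumar [1] |
| all $d$ | $q\ge s^2t+(s-1)2^{s-2}$ | Li–Wang–Hu–Ye [2] |

The last bound is linear in $n$ only when $s$ is fixed. Its exponential term can be dropped when $n$ is large enough in terms of $s$, but the term $s^2t\approx ns$ remains. The evaluation points in [2] must be selected to satisfy $2^s-1$ determinant conditions for each group of $s$ nodes. Field size $O(n)$ for all $d$ was known at the much larger sub-packetization $s^n$ [9].

Without optimal access, [2] obtains $\ell=s^{\lceil n/(s+1)\rceil}$ for $q\ge s(s+1)\lceil n/(s+1)\rceil+s2^{s-1}$. Two recent papers treat other tradeoffs, also without optimal access. Li, Tang and Song [10] obtain $\ell=s^{\lceil n/2\rceil}$ with $q$ about $ns/2$. Wang et al. [12] realize the codes of Duursma and Wang [11] for $k\le3s+1$.

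**Lower bounds.** Extending Tamo, Wang and Bruck [13], Balaji, Vajha and Kumar [3] proved that linear optimal-access codes satisfy
$$\ell\ge\min\{s^{\lceil (n-1)/s\rceil},\,s^{k-1}\}.$$
For $k>t$ this shows that $s^t$ is optimal when $n\not\equiv1\pmod s$. When $n\equiv 1\pmod s$ it leaves a gap of a factor $s$, even for $d=n-1$. That gap is closed in [3] only under the extra assumption that all helpers read the same positions.

### 1.3 New results

**Theorem 1 (linear field size for all $d$).** Let $N\in\{s,s+1\}$, and let $q$ be any prime power with
$$q>\bigl(3N-\max\{2,\gcd(N,q-1)\}\bigr)\lceil n/N\rceil .$$
Then there is an explicit linear $(n,k,d)$ MSR code over $\mathbb F_q$ with $\ell=s^{\lceil n/N\rceil}$. For $N=s$ the code is optimal-access.

In particular, if $N\mid n$, every $q\ge3n$ works, and so does every $q>2n$ with $q\equiv1\pmod N$. The evaluation points are given by a formula in a primitive element.

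Theorem 1 extends the main theorem of [1] to every repair degree and every characteristic. For both code families of [2], it removes the exponential term and replaces the factor $s$ by a constant at most 3. Here are three optimal-access examples.

| $(n,k,d)$ | $\ell$ | Guarantee of [2] | Theorem 1 |
|---|---|---|---|
| $(18,10,15)$ | 216 | $q\ge188$ | $q=37$ |
| $(32,20,27)$ | 4096 | $q\ge704$ | $q=73$ |
| $(48,28,43)$ | 4096 | $q\ge246528$ | $q=97$ |

For optimal-access codes with $d=n-1$, the field in [5] remains smaller than ours.

**Theorem 2 (exact sub-packetization).** Let $k>t$. The minimum sub-packetization of an optimal-access $(n,k,d)$ MSR code, over all finite alphabets and without assuming linearity, is
$$\ell_*=\begin{cases}s^t,& n\not\equiv1\pmod s,\\[2pt] \min\left\{s^t,\binom{n-1}{t-1}\right\},& n\equiv1\pmod s.\end{cases}$$
It is attained by linear codes.

For linear codes the first case was known. In the second case both the lower bound and the construction are new. In particular, $s^t$ is not always optimal, even for $s\le4$.

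| $(n,k,d)$ | Previously known | $\ell_*$ |
|---|---|---|
| $(7,4,6)$ | $9\le\ell_*\le27$ | 15 |
| $(9,5,8)$ | $16\le\ell_*\le64$ | 28 |
| $(17,9,16)$ | $64\le\ell_*\le512$ | 120 |
| $(10,7,9)$ | $27\le\ell_*\le81$ | 81 |

**Theorem 3 (linear field size is necessary).** If $k\ge t+2$, every optimal-access $(n,k,d)$ MSR code satisfies
$$q^{\lfloor \ell/\ell_*\rfloor}\ \ge\ 1+\max\{k-t,\ n-k\}\ >\ n/4 .$$
If moreover $\ell<2\ell_*$ and the code is linear over a prime field, then $q\ge n-t-1$.

So whenever $k\ge t+2$ and $\ell_*=s^t$, the least field size at optimal sub-packetization is $\Theta(n)$, with absolute constants.

### 1.4 Sources of the ideas

The parity-check pattern in Theorem 1, and the reduction to conditions within one group of nodes, are due to [2]. There all evaluation points are distinct. We reprove the reduction in a form that allows repeated points. Reusing points in pairs $\lambda,\gamma\lambda$ appears in [1] for $s\le4$. The main new ingredient is Lemma 5, which verifies all the local conditions at once. Its use of symmetry resembles the product-matrix construction [14].

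Exterior powers and binomial sub-packetization appear in [11], without the optimal-access requirement. Lemma 12 is the intersection lemma of [3, 13], proved here without linearity. The counting argument and the field-size bound that follow it are new.

## 2. A criterion for MSR codes

Write $F=\mathbb F_q$. For an $F$-vector space $V$, let $V[x]$ be the space of polynomials with coefficients in $V$. Let $V[x]_{<m}$ be the subspace of those of degree less than $m$, with $V[x]_{<0}=\{0\}$.

Let $\dim V=\ell=s\beta$, and let $E_j:V[x]\to F^\ell$ be linear maps for $j\in[n]$. We say that node $j$ *kills* $f$ if $E_jf=0$. Define
$$\mathcal C=\Bigl\{(c_1,\dots,c_n)\in(F^\ell)^n:\ \sum_j\langle c_j,E_jf\rangle=0\ \text{ for all } f\in V[x]_{<r}\Bigr\}.\tag{1}$$

**Lemma 4.** Suppose there are $\beta$-dimensional subspaces $R_i\subseteq V$ and $Y_{ij}\subseteq F^\ell$ such that the following hold.

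- **(C1)** No nonzero $f\in V[x]_{<r}$ is killed by $r$ nodes.
- **(C2)** $E_j(R_i[x])\subseteq Y_{ij}$ for all $j\ne i$.
- **(C3)** For each $i$, no nonzero $f\in R_i[x]_{<r}$ is killed by node $i$ and $r-s$ other nodes.

Then $\mathcal C$ is an $(n,k,d)$ MSR code. If all $Y_{ij}$ are coordinate subspaces, it is optimal-access.

*Proof.* By (C1), the $r\ell\times r\ell$ submatrix of the parity-check matrix on any $r$ nodes is invertible. So $\mathcal C$ is MDS.

Let $i$ be the failed node, $H$ the set of helpers, and $A$ the set of the remaining $n-1-d=r-s$ nodes. Consider
$$R_i[x]_{<r}\to F^\ell\times\prod_{j\in A}Y_{ij},\qquad f\mapsto\bigl(E_if,(E_jf)_{j\in A}\bigr).$$
This map is injective by (C3). Both sides have dimension $r\beta$, so it is bijective.

For any $y\in F^\ell$, choose $f$ with $E_if=y$ and $E_jf=0$ for $j\in A$. Then
$$\langle c_i,y\rangle=-\sum_{j\in H}\langle c_j,E_jf\rangle .$$
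By (C2), it suffices for helper $j$ to send the inner products of $c_j$ with a basis of $Y_{ij}$. For a coordinate subspace these can be taken to be $\beta$ stored symbols. ∎

## 3. The evaluation points

**Lemma 5 (rigidity).** Let $B\subseteq F^*$ have $m\ge1$ elements, and let $\omega\in F^*$ have multiplicative order at least $m$. Suppose that polynomials $f_u\in F[x]_{<m}$, $u\in B$, satisfy
$$f_u(uv)=f_v(uv)\quad\text{and}\quad f_u(\omega uv)=f_v(\omega uv)$$
for all distinct $u,v\in B$. Then all the $f_u$ are equal.

*Proof.* By Lagrange interpolation in $X$, there is a polynomial
$$G(X,Y)=\sum_{0\le i,j<m}g_{ij}X^iY^j$$
with $G(u,Y)=f_u(uY)$ for all $u\in B$. The polynomials
$$G(X,Y)-G(Y,X)\qquad\text{and}\qquad G(X,\omega Y)-G(Y,\omega X)$$
vanish on $B\times B$: off the diagonal by hypothesis, and on it trivially. They have degree less than $m$ in each variable, so both are zero.

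Comparing coefficients gives $g_{ij}=g_{ji}$ and $\omega^jg_{ij}=\omega^ig_{ji}$. Since $1,\omega,\dots,\omega^{m-1}$ are distinct, $g_{ij}=0$ for $i\ne j$. Hence $G(X,Y)=g(XY)$ for a polynomial $g$. Then $f_u(uY)=g(uY)$, and so $f_u=g$. ∎

Fix $N\in\{s,s+1\}$, a set $\Omega$ of size $s+1$, and a subset $U\subseteq\Omega$ of size $N$. If $N=s$, write $*$ for the element of $\Omega\setminus U$.

Let $W=F^\Omega/F\mathbf 1$, where $\mathbf 1$ is the all-one vector. Let $e_v\in W$ be the image of the unit vector at $v$. Then $\dim W=s$, and any $s$ of the $e_v$ form a basis.

An *arc* is a pair $(u,v)$ with $u\in U$ and $v\in\Omega\setminus\{u\}$. It defines a functional $\delta_{uv}(w)=w_u-w_v$ on $W$. A *labeling* $\lambda$ assigns an element $\lambda_{uv}\in F$ to each arc. For $B\subseteq U$ put
$$\mathcal M_B=\{f\in W[x]:\ \delta_{uv}f(\lambda_{uv})=0\text{ for all arcs }(u,v)\text{ with }u\in B\}.$$
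This is an $F[x]$-submodule of $W[x]$. Call $\lambda$ *good* if it satisfies the following two conditions.

- **(G1)** Distinct arcs with a common endpoint have distinct labels, whatever their directions.
- **(G2)** For every nonempty $B\subseteq U$, the module $\mathcal M_B$ has no nonzero element of degree less than $|B|$.

**Proposition 6.** Let $h=\gcd(N,q-1)$ and $\nu\ge1$. If $q>(3N-\max\{2,h\})\nu$, there are $\nu$ explicit good labelings with pairwise disjoint sets of values.

*Proof.* Put $N'=N/h$ and $M=(q-1)/h$. These integers are coprime. Put $L=3N'-1$ if $h\ge2$, and $L=3N'-2$ if $h=1$. Then $hL=3N-\max\{2,h\}$, and we have
$$M\ge\nu L,\qquad L\ge2N'.$$

Let $\omega$ be a primitive element, and define
$$\pi:F^*\to\mathbb Z/M,\qquad \pi(\omega^i)=iN'.$$
This homomorphism is onto, and its fibres have size $h$. Identify $U$ with the $N$-element set $\pi^{-1}\{0,\dots,N'-1\}$. Then $\omega U=\pi^{-1}\{N',\dots,2N'-1\}$ is disjoint from $U$.

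Order $U$ in any way. For distinct $u,v\in U$ set
$$\lambda_{uv}=\begin{cases}uv,&u<v,\\ \omega uv,&u>v.\end{cases}\tag{2}$$
If $N=s$, also set $\lambda_{u*}=\varepsilon_uu^2$. Here $\varepsilon_u=\omega$ if $-u\in U$ and $-u<u$, and $\varepsilon_u=1$ otherwise.

*Proof of (G1).* The arcs with endpoint $u\in U$ have labels $uy$. Here $y$ runs over $v$ and $\omega v$ for $v\in U\setminus\{u\}$, together with $\varepsilon_uu$ when $N=s$. These values of $y$ are distinct because $U\cap\omega U=\emptyset$.

For the endpoint $*$, suppose that $\varepsilon_uu^2=\varepsilon_vv^2$ with $u\ne v$. If $\varepsilon_u=\varepsilon_v$, then $v=-u$, and the definition gives $\varepsilon_u\neq\varepsilon_v$, a contradiction. If $\varepsilon_u\ne\varepsilon_v$, then some element differs from its negative, so $q$ is odd. The equation then makes the primitive element $\omega$ a square, which is impossible.

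*Proof of (G2).* Let $m=|B|$, and let $f\in\mathcal M_B$ have degree less than $m$. Represent $f$ by scalar polynomials $(f_v)_{v\in\Omega}$ of degree less than $m$.

For distinct $u,v\in B$, the arcs $(u,v)$ and $(v,u)$ show that $f_u$ and $f_v$ agree at both $uv$ and $\omega uv$. The order of $\omega$ is $q-1\ge m$. By Lemma 5, all $f_u$ with $u\in B$ equal one polynomial $g$.

For $v\in\Omega\setminus B$, the polynomial $f_v-g$ vanishes at the $m$ points $\lambda_{uv}$, $u\in B$. They are distinct by (G1), so $f_v=g$. Thus $f=g\mathbf 1=0$ in $W[x]$.

*Disjoint copies.* Every label lies in $U\cdot U\cup\omega U\cdot U$, so its image under $\pi$ lies in $\{0,\dots,3N'-2\}$. If $h\ge2$, this set is $\{0,\dots,L-1\}$.

Suppose $h=1$. Then the squares of the elements of $U$ have the distinct images $0,2,\dots,2N-2$ under $\pi$. So $U$ contains no two distinct elements $u,-u$, and every $\varepsilon_u$ is 1. Also $\pi(\omega uv)\in\{N+1,\dots,3N-3\}$ for $u\ne v$. So again all labels map into $\{0,\dots,L-1\}$.

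For $a\in[\nu]$ choose $\gamma_a\in F^*$ with $\pi(\gamma_a)=(a-1)L$, and put $\lambda^a=\gamma_a\lambda$. The substitution $x\mapsto\gamma_ax$ shows that $\lambda^a$ is good. Its labels map into $\{(a-1)L,\dots,aL-1\}$. These intervals are disjoint modulo $M$, because $M\ge\nu L$. ∎

When $N\mid q-1$, the set $U$ is simply the group of $N$-th roots of unity, and we may take $\gamma_a=\omega^{2(a-1)}$.

## 4. Proof of Theorem 1

**Lemma 7.** Let $\lambda$ be a good labeling with set of values $\Lambda$, and let $B\subseteq U$ have size $m\ge1$. There is a polynomial $P\in\operatorname{End}(W)[x]$ with leading term $x^m\,\mathrm{id}$ such that $\mathcal M_B=P\cdot W[x]$. Moreover, $P(y)$ is invertible for every $y\in F\setminus\Lambda$.

*Proof.* The $sm$ linear conditions defining $\mathcal M_B$ give a map $W[x]_{<m}\to F^{sm}$. It is injective by (G2), hence bijective. So for each vector $w$ of a basis of $W$, the module $\mathcal M_B$ contains an element $x^mw+(\text{lower terms})$. Take these elements as the columns of $P$. Then $P\cdot W[x]\subseteq\mathcal M_B$.

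Since $P$ is monic, any $f\in\mathcal M_B$ can be written as $Pg+f_0$ with $\deg f_0<m$. Then $f_0\in\mathcal M_B$, so $f_0=0$ by (G2). This proves $\mathcal M_B=P\cdot W[x]$.

Let $p(x)=\prod_{y\in\Lambda}(x-y)$. Then $pw\in\mathcal M_B$ for every $w\in W$, so $p\cdot\mathrm{id}=PP'$ for a matrix polynomial $P'$. Evaluating at $y\notin\Lambda$ shows that $P(y)$ is invertible. ∎

**The code.** Let $\nu=\lceil n/N\rceil$. Take the labelings $\lambda^1,\dots,\lambda^\nu$ of Proposition 6, with disjoint value sets $\Lambda_1,\dots,\Lambda_\nu$. Name the nodes by any $n$ distinct pairs $(a,u)\in[\nu]\times U$, and call $a$ the *group* of the node.

For $I\subseteq[\nu]$, let $V_I$ be the tensor product of copies of $W$ indexed by $I$, with $V_\emptyset=F$. For $a\in I$, let $\delta^a_{uv}:V_I\to V_{I\setminus\{a\}}$ apply $\delta_{uv}$ to factor $a$. For $f\in V_I[x]$ define
$$E_{a,u}f=\bigl(\delta^a_{uv}f(\lambda^a_{uv})\bigr)_{v\in\Omega\setminus\{u\}}\ \in\ (V_{I\setminus\{a\}})^s.\tag{3}$$

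Fix a basis of $W$ consisting of $s$ of the vectors $e_u$, $u\in U$, and use the resulting tensor bases. For $V=V_{[\nu]}$, formula (3) gives maps $V[x]\to F^\ell$ with $\ell=s^\nu$. Our code is (1) for these maps.

**Lemma 8.** If a nonzero $f\in V_I[x]$ is killed by $m$ distinct nodes whose groups lie in $I$, then $\deg f\ge m$.

*Proof.* We use induction on $m$. The case $m=0$ is trivial. Otherwise choose a group $a$ containing some of the $m$ nodes, and let those nodes be $(a,u)$, $u\in B$.

Expand $f$ in a basis of $V_{I\setminus\{a\}}$. Each component is an element of $W[x]$ lying in the module $\mathcal M_B$ of the labeling $\lambda^a$. By Lemma 7, $f=Pg$, where $P$ acts on factor $a$. Since $P$ is monic, $\deg f=\deg g+|B|$.

Let $(b,u')$ be one of the remaining $m-|B|$ nodes, so $b\neq a$. For $v\ne u'$ put $y=\lambda^b_{u'v}$. Maps on different tensor factors commute, so
$$0=\delta^b_{u'v}f(y)=P(y)\,\delta^b_{u'v}g(y).$$
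As $y\notin\Lambda_a$, the map $P(y)$ is invertible. So the remaining nodes kill $g$. By induction $\deg g\ge m-|B|$. ∎

We now check the conditions of Lemma 4. Condition **(C1)** is Lemma 8 with $I=[\nu]$.

For the node $i=(a,u)$, put $I=[\nu]\setminus\{a\}$ and $R_i=e_u\otimes V_I$, with $e_u$ in factor $a$. This space has dimension $\beta=s^{\nu-1}$. Write an element of $R_i[x]$ as $f=e_u\otimes g$ with $g\in V_I[x]$. Formula (3) gives three facts.

1. $E_{a,u}f=(g(\lambda^a_{uv}))_{v\ne u}$.
2. For $u'\ne u$, the block of $E_{a,u'}f$ indexed by $v=u$ equals $-g(\lambda^a_{u'u})$. All other blocks are zero.
3. For $b\ne a$, we have $E_{b,u'}f=\bigl(e_u\otimes\delta^b_{u'v}g(\lambda^b_{u'v})\bigr)_{v\ne u'}$.

**(C2).** In fact 2 the image lies in a single block, which is a coordinate subspace of dimension $\beta$. In fact 3 it lies in $(e_u\otimes V_{I\setminus\{b\}})^s$, which has dimension $s\cdot s^{\nu-2}=\beta$. If $N=s$, then $e_u$ is a basis vector, so this is also a coordinate subspace.

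**(C3).** Suppose $f\neq0$ is killed by node $i$ and by $r-s$ other nodes, of which $m$ lie in group $a$. By facts 1 and 2, $g$ vanishes at the labels of $s+m$ distinct arcs with endpoint $u$. These labels are distinct by (G1). Hence $g=pg'$, where $p$ is a scalar polynomial of degree $s+m$ with all its roots in $\Lambda_a$.

By fact 3, the $r-s-m$ nodes in other groups kill $g$. The polynomial $p$ is nonzero at their labels, so they also kill $g'$. Lemma 8 gives $\deg g'\ge r-s-m$. Therefore $\deg f\ge r$, as required.

Lemma 4 now proves Theorem 1. ∎

## 5. Optimal access with binomial sub-packetization

**Proposition 9.** Let $n=s\tau+1$ with $\tau\ge1$, and let $\ell=\binom{n-1}{\tau}$. Over every field of order $q\ge2^nn\ell$ there is a linear optimal-access $(n,k,d)$ MSR code with sub-packetization $\ell$.

In this section let $W=F^n/F\mathbf 1$, and let $e_1,\dots,e_n$ be the images of the unit vectors. Any $n-1$ of them form a basis. Put $V=\bigwedge^\tau W$, so $\dim V=\ell$. For a $\tau$-subset $T\subseteq[n]$, let $e_T$ be the wedge product of the $e_i$, $i\in T$, in increasing order.

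Let $\mathcal T_j$ be the family of $\tau$-subsets of $[n]\setminus\{j\}$. For each $j$, the vectors $e_T$ with $T\in\mathcal T_j$ form a basis of $V$. Let $(\varphi_{j,T})_{T\in\mathcal T_j}$ be the dual basis.

Put $R_i=e_i\wedge\bigwedge^{\tau-1}W$. For every $j\ne i$,
$$R_i=\operatorname{span}\{e_T:\ T\in\mathcal T_j,\ i\in T\}.\tag{4}$$
In particular $\dim R_i=\binom{n-2}{\tau-1}=\ell\tau/(n-1)=\ell/s=\beta$.

We use the matroid partition theorem [15]: a finite family of vectors can be partitioned into $s$ linearly independent subfamilies if and only if every subfamily $X$ satisfies $|X|\le s\operatorname{rank}X$.

**Lemma 10.** For each $j$ there is a map $\chi_j:\mathcal T_j\to[s]$ with the following property. For each $c\in[s]$, the functionals $\varphi_{j,T}$ with $\chi_j(T)=c$ restrict to a basis of the dual space $R_j^*$.

*Proof.* The restrictions of the $\varphi_{j,T}$ span $R_j^*$. Choose $\mathcal B\subseteq\mathcal T_j$ indexing a basis, so $|\mathcal B|=\beta$.

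A permutation $\rho$ of $[n]$ fixing $j$ acts on $V$. It preserves $R_j$ and sends $e_T$ to $\pm e_{\rho T}$. So $\rho\mathcal B$ also indexes a basis of $R_j^*$.

For $X\subseteq\mathcal T_j$, let $\operatorname{rank}X$ be the rank of the corresponding restricted functionals. Then $|X\cap\rho\mathcal B|\le\operatorname{rank}X$ for every $\rho$. These permutations act transitively on $\mathcal T_j$, so the average of the left side is $|X|\beta/\ell=|X|/s$. Thus $|X|\le s\operatorname{rank}X$.

By the partition theorem, $\mathcal T_j$ splits into $s$ independent subfamilies. Each has at most $\beta$ members, and there are $s\beta$ members in total. So each is a basis. ∎

*Proof of Proposition 9.* For parameters $\mu_{j,c}$, with $j\in[n]$ and $c\in[s]$, define
$$E_jf=\bigl(\varphi_{j,T}f(\mu_{j,\chi_j(T)})\bigr)_{T\in\mathcal T_j}.$$
For nonempty $B\subseteq[n]$, let $\Delta_B$ be the determinant, in fixed bases, of
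$$V[x]_{<|B|}\to(F^\ell)^B,\qquad f\mapsto(E_jf)_{j\in B}.$$
It is a polynomial in the parameters.

We claim that $\Delta_B$ is not the zero polynomial. Set $\mu_{j,c}=a_j$ for all $c$, with distinct $a_1,\dots,a_n\in F$. Then $E_jf=0$ means $f(a_j)=0$, so the map is injective. This proves the claim.

Each parameter occurs in at most $\beta$ rows of the matrix, with degree less than $n$. Multiply all the $\Delta_B$ and all pairwise differences of the $ns$ parameters. The product is a nonzero polynomial whose degree in each variable is less than
$$2^nn\beta+ns\le2^nn\ell\le q.$$
So it is nonzero at some point of $F^{ns}$. Fix such a point. The $\mu_{j,c}$ are then distinct, and every $\Delta_B$ is nonzero.

Condition (C1) holds because $\Delta_B\ne0$ for $|B|=r$. By (4), $E_j(R_i[x])$ is supported on the $\beta$ coordinates $T$ that contain $i$. This gives (C2) with coordinate subspaces.

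For (C3), let $f\in R_i[x]_{<r}$ be killed by node $i$ and by a set $A$ of $r-s$ other nodes. For each $c$, the vector $f(\mu_{i,c})\in R_i$ is annihilated by a basis of $R_i^*$, by Lemma 10. So it is zero, and
$$f=g\prod_{c=1}^s(x-\mu_{i,c})\qquad\text{with } g\in V[x]_{<r-s}.$$
If $r=s$, then $g=0$. Otherwise, since the parameters are distinct, the nodes of $A$ kill $g$, and $\Delta_A\neq0$ gives $g=0$. Lemma 4 completes the proof. ∎

When $n\equiv1\pmod s$ we have $\tau=t-1$. So Theorem 1 and Proposition 9 show that $\ell_*$ is attained by linear codes.

## 6. The lower bounds

Let $\mathcal C\subseteq(\Sigma^\ell)^n$ be any optimal-access $(n,k,d)$ MSR code. Write $c_j|S$ for the symbols of node $j$ in the positions $S$. For $J\subseteq[n]$ and $j\notin J$, put
$$S_{J,j}=\bigcap_{i\in J}S_{ij},\qquad S_{\emptyset,j}=[\ell].$$

Let $K$ be a set of $k$ nodes, let $i\in K$, and let $Z$ be a set of $s$ nodes disjoint from $K$. Codewords correspond bijectively to the values of $c_K$. The set $(K\setminus\{i\})\cup Z$ consists of $d$ helpers for $i$. This gives the following fact.

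> **(∗)** For each fixed value of $c_{K\setminus\{i\}}$, the map $c_i\mapsto(c_p|S_{ip})_{p\in Z}$ is a bijection $\Sigma^\ell\to\Sigma^{s\beta}$.

Indeed, repair makes the map injective, and $s\beta=\ell$.

**Lemma 11.** Let $|K|=k$, $J\subseteq K$ and $p\notin K$. Then $c_p|S_{J,p}$ is determined by $c_J$ and the strings $c_j|S_{J,j}$, $j\in K\setminus J$.

*Proof.* The case $J=\emptyset$ is the MDS property. Next let $J=\{i\}$, and choose $Z$ as above with $p\in Z$. Suppose that codewords $c,c'$ satisfy $c_i=c_i'$ and $c_j|S_{ij}=c_j'|S_{ij}$ for $j\in K\setminus\{i\}$.

By (∗), some codeword $c''$ agrees with $c'$ on $K\setminus\{i\}$ and satisfies $c_z''|S_{iz}=c_z|S_{iz}$ for all $z\in Z$. The helpers send the same data for $c''$ as for $c$, so $c_i''=c_i=c_i'$. Then $c''$ and $c'$ agree on $K$, so they are equal. Hence $c_p'|S_{ip}=c_p|S_{ip}$.

For general $J$, change one symbol of $c_K$, at a node $j\in K\setminus J$ and a position outside $S_{J,j}$. This position lies outside $S_{ij}$ for some $i\in J$. By the previous case $c_p|S_{ip}$ is unchanged, and hence so is $c_p|S_{J,p}$. Making such changes one at a time proves the lemma. ∎

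**Lemma 12.** For $|J|\le k-1$, the number $\sigma(J)=|S_{J,j}|$ does not depend on $j\notin J$. Moreover, $\sigma(J)\le\ell/s^{|J|}$.

*Proof.* Given distinct $j,p\notin J$, choose a $k$-set $K\supseteq J\cup\{j\}$ with $p\notin K$. Fix $c_{K\setminus\{j\}}$. By the MDS property, $c_j\mapsto c_p$ is a bijection, so $c_p|S_{J,p}$ takes all possible values. By Lemma 11 it is a function of $c_j|S_{J,j}$. Thus $|S_{J,p}|\le|S_{J,j}|$, and symmetry gives equality.

Now let $|J|\le k-2$ and $i\notin J$. Choose a $k$-set $K\supseteq J\cup\{i\}$ and an $s$-set $Z$ disjoint from $K$, and fix $c_{K\setminus\{i\}}$. By (∗), the tuple $(c_p|S_{J\cup\{i\},p})_{p\in Z}$ takes all $q^{s\sigma(J\cup\{i\})}$ possible values. By Lemma 11, applied to $J$, this tuple is a function of $c_i|S_{J,i}$. So
$$s\,\sigma(J\cup\{i\})\le\sigma(J).$$
The bound follows by induction from $\sigma(\emptyset)=\ell$. ∎

**Lemma 13.** If $k>t$, there is a set $J$ with $|J|\le t$ and $1\le\sigma(J)\le\ell/\ell_*$.

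*Proof.* Define the *load* of a position of node $j$ to be the number of sets $S_{ij}$, $i\ne j$, that contain it. At each node the average load is $(n-1)/s$.

Suppose some position has load at least $t$. Then $\sigma(J)\ge1$ for some $t$-set $J$. Lemma 12 gives $\sigma(J)\le\ell/s^t\le\ell/\ell_*$, as required.

Otherwise all loads are at most $\tau=t-1\ge1$, so $n-1\le s\tau$. By the definition of $t$ we also have $n-1\ge s\tau$. Hence $n=s\tau+1$, and every position of every node has load exactly $\tau$.

Let $|I|=\tau-1$ and $j\notin I$. Each position in $S_{I,j}$ lies in exactly one further set $S_{ij}$. Therefore
$$\sigma(I)=\sum_{i\notin I\cup\{j\}}\sigma(I\cup\{i\}).$$
Equivalently,
$$\sigma(I\cup\{j\})=\Bigl(\sum_{i\notin I}\sigma(I\cup\{i\})\Bigr)-\sigma(I).$$
The right side does not depend on $j$. So $\sigma$ takes the same value on any two $\tau$-sets that differ by one exchange. It is therefore a constant $\sigma_0$ on all $\tau$-sets.

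The sets $S_{J,j}$, for $J$ a $\tau$-subset of $[n]\setminus\{j\}$, partition the positions of node $j$. Thus $\ell=\sigma_0\binom{n-1}{\tau}$. Since $n\equiv1\pmod s$, we have $\binom{n-1}{\tau}\ge\ell_*$. So $1\le\sigma_0\le\ell/\ell_*$, and any $\tau$-set $J$ works. ∎

*Proof of Theorem 2.* Lemma 13 gives $\ell\ge\ell_*$. Attainment was shown at the end of Section 5. ∎

For Theorem 3 we use two known bounds on an MDS code of length $n'$ with $Q^{k'}$ words over an alphabet of size $Q$, where $k'\ge2$.

- **Bush [16].** Always $n'\le Q+k'-1$, and if $Q\le k'$ then $n'\le k'+1$. Linearity is not required.
- **Ball [17].** If the code is linear over a prime field of order $Q\ge k'$, then $n'\le Q+1$.

*Proof of Theorem 3.* Take $J$ from Lemma 13. Fix a value of $c_J$, choosing zero if $\mathcal C$ is linear. Let $\mathcal C'$ be the set of words $(c_j|S_{J,j})_{j\notin J}$ obtained from codewords with this value of $c_J$. Its alphabet has size $Q=q^{\sigma(J)}\le q^{\lfloor\ell/\ell_*\rfloor}$.

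Any $k-|J|$ coordinates of $\mathcal C'$ take all possible values, by the MDS property of $\mathcal C$. They determine the other coordinates, by Lemma 11. So $\mathcal C'$ is an MDS code with
$$n'=n-|J|,\qquad k'=k-|J|\ge k-t\ge2,\qquad n'-k'=r\ge2.$$
Bush's bounds give $Q\ge r+1$ and $Q\ge k'+1$. Since $s\geq2$, we have $n-t\ge(n-1)/2$. Hence
$$Q\ge1+\max\{k-t,\,n-k\}\ge1+\frac{n-t}{2}>\frac n4 .$$

If $\ell<2\ell_*$, then $\sigma(J)=1$ and $Q=q$. If in addition $\mathcal C$ is linear over a prime field, so is $\mathcal C'$. Ball's theorem then gives $q\ge n'-1\ge n-t-1$. ∎

## 7. What remains open

When $\ell_*<s^t$, our code of sub-packetization $\ell_*$ is not in closed form and uses a large field. At those lengths we obtain linear field size only with $\ell=s^t$. Such lengths are rare. For $n=s\tau+1$,
$$\frac{1}{s^\tau}\binom{s\tau}{\tau}=\prod_{i=0}^{\tau-1}\frac{\tau-i/s}{\tau-i}\ge(3/2)^{\lfloor\tau/2\rfloor},$$
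because every factor is at least 1 and those with $i\ge\tau/2$ are at least $3/2$. So $\ell_*<s^t$ for only $O(\log s)$ values of $n$ for each $s$.

Theorems 2 and 3 do not cover $k\le t$. For $d<n-1$, they also do not cover schemes whose access sets depend on the whole helper set. The best constant in the field size is still unknown.

## References

1. M. Vajha, S. B. Balaji, P. V. Kumar, *Small-d MSR codes with optimal access, optimal sub-packetization and linear field size*, arXiv:1804.00598.
2. G. Li, N. Wang, S. Hu, M. Ye, *MSR codes with linear field size and smallest sub-packetization for any number of helper nodes*, arXiv:2303.10467.
3. S. B. Balaji, M. Vajha, P. V. Kumar, *On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound*, arXiv:1710.05876.
4. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
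5. M. Ye, A. Barg, *Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization*, arXiv:1605.08630.
6. B. Sasidharan, M. Vajha, P. V. Kumar, *An explicit, coupled-layer construction of a high-rate MSR code with low sub-packetization level, small field size and all-node repair*, arXiv:1607.07335.
7. J. Li, X. Tang, C. Tian, *A generic transformation to enable optimal repair in MDS codes for distributed storage systems*, IEEE Trans. Inf. Theory 64 (2018).
8. A. S. Rawat, O. O. Koyluoglu, S. Vishwanath, *Progress on high-rate MSR codes: enabling arbitrary number of helper nodes*, Information Theory and Applications Workshop, 2016.
9. M. Ye, A. Barg, *Explicit constructions of high-rate MDS array codes with optimal repair bandwidth*, IEEE Trans. Inf. Theory 63 (2017).
10. J. Li, X. Tang, L. Song, *New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees*, arXiv:2610.15329.
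11. I. Duursma, H.-P. Wang, *Multilinear algebra for minimum storage regenerating codes*, arXiv:2006.16998.
12. K. Wang, W. Ma, Z. Li, Y. Zhang, X. Li, G. Luo, *MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation*, arXiv:2611.37207.
13. I. Tamo, Z. Wang, J. Bruck, *Access versus bandwidth in codes for storage*, IEEE Trans. Inf. Theory 60 (2014).
14. K. V. Rashmi, N. B. Shah, P. V. Kumar, *Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction*, IEEE Trans. Inf. Theory 57 (2011).
15. J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards 69B (1965).
16. K. A. Bush, *Orthogonal arrays of index unity*, Ann. Math. Statist. 23 (1952).
17. S. Ball, *On sets of vectors of a finite vector space in which every subset of basis size is a basis*, J. Eur. Math. Soc. 14 (2012).
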